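\documentclass[10pt]{article}
\usepackage{palatino,fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\va}{\bs{a}}
\newcommand{\ve}{\bs{e}}
\newcommand{\vs}{\bs{s}}
\newcommand{\vx}{\bs{x}}
\newcommand{\vphi}{\bs{\phi}}
\newcommand{\mA}{\bs{A}}
\newcommand{\mB}{\bs{B}}
\newcommand{\mD}{\bs{D}}
\newcommand{\mG}{\bs{G}}
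\newcommand{\mH}{\bs{H}}
\newcommand{\mP}{\bs{P}}
\newcommand{\mQ}{\bs{Q}}
\newcommand{\mS}{\bs{S}}
\newcommand{\mU}{\bs{U}}
\newcommand{\mV}{\bs{V}}
\newcommand{\mY}{\bs{Y}}
\newcommand{\mZ}{\bs{Z}}
\newcommand{\mLambda}{\bs{\Lambda}}
\newcommand{\mId}{\mathbf{I}}
\newcommand{\Ui}{\mU_{\mathrm{in}}}
\newcommand{\Ut}{\mU_{\mathrm{tr}}}
\newcommand{\Uo}{\mU_{\mathrm{out}}}

\begin{document}

\title{Orthogonal Slepian Transforms in Linear Time\\ and on Arbitrary Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an orthogonal Slepian transform can be computed in asymptotically fewer operations than the FFT. For signals of length $N$ and a tolerance $\eps$ with $\log(1/\eps)\le\sqrt N/\log^2N$, we construct an exactly unitary matrix that is a product of $O(N\log\log(1/\eps))$ plane rotations and that reproduces, to within $\eps$, the discrete prolate spheroidal sequence (DPSS) vectors of the transition region and the projections onto the corresponding leading DPSS subspaces. The fast Slepian transform and ROAST use $O(N\log N\log(1/\eps))$ operations. The construction extends to every dimension $d$, every set of $N$ lattice points, and every fixed band with regular boundary. At the same cost $O(N\log\log(1/\eps))$, it sorts an orthonormal basis into in-band vectors, out-of-band vectors, and a remainder whose size is the perimeter of the domain times logarithmic factors. On regular planar domains this diagonalizes the prolate matrix, to within $\eps$, with a nearly linear number of rotations. At the cost of one FFT and $dN$ further rotations, a single basis serves all bands at once. A lower bound shows that our operation count is optimal, among products of rotations, up to the doubly logarithmic factor.
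\end{abstract}

\section{Introduction}

A finite block of samples from a bandlimited signal has fewer degrees of freedom than it has entries. The discrete Fourier transform (DFT) is the usual tool for exposing such structure, because it is orthogonal and can be applied with the fast Fourier transform (FFT). However, the spectrum of a truncated signal leaks across all frequencies, and so the DFT representation is not compact. Tapering reduces the leakage but gives up orthogonality.

The discrete prolate spheroidal sequence (DPSS) vectors of Slepian~\cite{slepian} are both orthogonal and optimally concentrated in a given band. They are used in spectral estimation~\cite{thomson}, channel estimation~\cite{zemen}, and compressive sensing of multiband signals~\cite{dw}. Their analogues on irregular multidimensional domains are used in geophysics~\cite{simons}, imaging~\cite{anden}, and function approximation~\cite{mh}.

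The obstacle in large problems is computation. The fast Slepian transform (FST)~\cite{fst} approximates the projection onto the leading DPSS vectors by an FFT and a dense correction with $O(\log N\log(1/\eps))$ columns. Zhu, Karnik, Wakin, Davenport, and Romberg~\cite{roast} obtained an orthonormal basis of the same form, the Rapid Orthogonal Approximate Slepian Transform (ROAST). Both cost $O(N\log N\log(1/\eps))$ operations. The ROAST subspace approximately contains the DPSS subspace, but the two projections need not be close. In dimension $d$, a dense correction needs on the order of $N^{1-1/d}$ columns, and so this approach is no longer nearly linear.

In this paper, we replace both the dense correction and the FFT. The resulting transform is exactly orthogonal, is defined on arbitrary domains in any dimension, and takes $O(N)$ operations for a fixed band and tolerance. Section~\ref{sec:background} gives the definitions and Section~\ref{sec:results} states the results. Section~\ref{sec:apps} describes two applications, and Section~\ref{sec:compare} discusses earlier work and the limits of our results. The theorems are proved in Section~\ref{sec:proofs}, and three supporting lemmas in the appendices.

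\subsection{Slepian bases}\label{sec:background}

\subsubsection{Definitions}

Let $\Omega\subset\Z^d$ be a set of $N\ge2$ points. A \emph{band} is a measurable set $\W\subset\T^d=\R^d/\Z^d$ such that neither $\W$ nor its complement $\W^c$ is empty. Its measure is $|\W|$. Distances in $\Z^d$ and $\T^d$ are measured in the maximum norm, and $\|\cdot\|$ denotes the Euclidean or spectral norm. Constants $C$, and those implied by $O(\cdot)$, depend only on $d$ unless stated otherwise.

For $f\in\T^d$, let $\ve_f\in\C^\Omega$ be the sampled sinusoid $\ve_f[n]=e^{2\pi\ii f\cdot n}$. The Fourier transform of $\vx\in\C^\Omega$ is $\widehat\vx(f)=\ve_f^*\vx$.

\begin{definition}(Slepian basis)
The prolate matrix of $\Omega$ and $\W$ is $\mB=\int_\W\ve_f\ve_f^*\,df$. Write $\mB=\mS\mLambda\mS^*$ with $\mS$ unitary and with eigenvalues $1\ge\lambda^{(0)}\ge\dots\ge\lambda^{(N-1)}\ge0$. The columns $\vs^{(\ell)}$ of $\mS$ are the Slepian vectors, and $\mS_K$ consists of the first $K$ of them.
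\end{definition}

Thus $\vx^*\mB\vx$ is the energy of $\widehat\vx$ in $\W$, the energy outside $\W$ is $\vx^*(\mId-\mB)\vx$, and $\trace\mB=N|\W|$. The DPSS vectors arise when $\Omega=\{0,\dots,N-1\}$ and $\W=[-W,W]$. In that case only $O(\log N\log(1/\eps))$ eigenvalues lie between $\eps$ and $1-\eps$~\cite{fst,krd}.

We measure the boundaries of $\Omega$ and $\W$ by
\[
\alpha=\sup_{t\ge1}\frac{\#\{n\in\Omega:\dist(n,\Z^d\setminus\Omega)\le t\}}{t},
\qquad
\beta=\sup_{t>0}\frac{|\partial_t\W|}{t},
\]
where $\partial_t\W=\{f:\dist(f,\W)\le t\text{ and }\dist(f,\W^c)\le t\}$. Taking $t=\frac12$ shows that $\beta\ge2$, and we assume throughout that $\beta<\infty$. For the DPSS vectors, $\alpha\le2$ and $\beta\le4$ for all $N$ and $W$. A union of $J$ intervals in $\T$ has $\beta\le4J$. If $\Omega$ consists of the lattice points in a large dilate of a fixed bounded Lipschitz domain, then $\alpha$ is at most a constant times $N^{1-1/d}$.

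\subsubsection{Approximate Slepian bases}

\begin{definition}(Splitting)\label{def:split}
A unitary matrix $\mU=[\Ui\ \ \Ut\ \ \Uo]$ is an $\eps$-splitting for the band $\W$ if
\begin{itemize}
\item[(a)] $\|(\mId-\mB)^{1/2}\Ui\|\le\eps$ and $\|\mB^{1/2}\Uo\|\le\eps$;
\item[(b)] $\|\Uo^*\ve_f\|\le\eps\|\ve_f\|$ for all $f\in\W$, and $\|\Ui^*\ve_f\|\le\eps\|\ve_f\|$ for all $f\notin\W$;
\item[(c)] $\Ui$ has at most $N|\W|+1$ columns.
\end{itemize}
The number $r$ of columns of $\Ut$ is the transition size.
\end{definition}

A splitting provides guarantees of the kind proved for ROAST. The orthonormal matrix $\mV=[\Ui\ \ \Ut]$ has at most $N|\W|+r+1$ columns. Since $\mId-\mV\mV^*=\Uo\Uo^*$ and $\mB\succeq\lambda^{(K-1)}\mS_K\mS_K^*$, it satisfies
\[
\|\ve_f-\mV\mV^*\ve_f\|\le\eps\|\ve_f\|\quad\text{for all }f\in\W,
\qquad
\lambda^{(K-1)}\|\mS_K-\mV\mV^*\mS_K\|^2\le\eps^2\quad\text{for all }K.
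\]
By the min-max principle, $r$ is at least the number of eigenvalues in $(\eps^2,1-\eps^2)$.

A \emph{rotation} is a unitary matrix that acts on at most two coordinates. We measure the cost of a transform by the number of rotations in a factorization of it, and we do not count reorderings of the coordinates. (All reorderings can be merged into one final permutation.) A product of $T$ rotations is exactly unitary, and it and its inverse can be applied with $O(T+N)$ operations. For $0<\delta\le1$ we write
\[
L(\delta)=\log\log(16/\delta)\ge1 .
\]

\subsection{Fast orthogonal Slepian transforms}\label{sec:results}

In the following theorems $\eps\in(0,\frac12)$, and
\begin{equation}\label{eq:params}
p=\left\lceil\log_2\frac{4N^2}{\eps}\right\rceil,
\qquad
r_\eps=36\,d\,\alpha\beta\,p\,(2+\log_2N)^2=O\!\left(\alpha\beta\log^2N\log\frac N\eps\right).
\end{equation}

\subsubsection{One basis for all bands}

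Our first result removes spectral leakage from the DFT, on any domain, while keeping its orthogonality and essentially its cost.

\begin{thm}\label{thm:universal}(A basis without leakage)
For every $\Omega$ and $\eps$ there is a unitary matrix $\mA$ that is a product of at most
\[
dN+\tfrac12N\log_2N
\]
rotations and has the following property. For every band $\W$, the columns of $\mA$ can be ordered to form an $\eps$-splitting for $\W$ with transition size at most $r_\eps$.
\end{thm}

The operation count does not depend on $\eps$, and $\mA$ does not depend on $\W$. The construction cuts $\Omega$ into dyadic cubes, converts each cube into a collection of periodic arrays by means of smooth windows, and takes the DFT of each array.

\subsubsection{A transform in linear time}

Once the band is known, fine frequency resolution is needed only near its boundary. We exploit this by halving the spectrum of each array repeatedly, and stopping as soon as a piece lies inside or outside the band. The main step is to carry out an ideal halving with few rotations.

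\begin{thm}\label{thm:linear}(Splitting in linear time)
For every $\Omega$, $\W$, and $\eps$ there is an $\eps$-splitting with transition size at most $r_\eps$ that is a product of at most
\[
C\,N\log\beta\cdot L(\eps/\beta)
\]
rotations.
\end{thm}

For a fixed band the cost is $O(N\log\log(16/\eps))$, whatever the shape of $\Omega$. No eigenvectors or singular vectors are computed in setting up the transform. Its entries come from a Daubechies filter, roots of unity, and three fixed functions. The band enters only through its distance, and that of its complement, from dyadic cubes.

\subsubsection{Recovering the Slepian basis}

A splitting confines the nontrivial part of the eigenvalue problem to $r$ coordinates. One further unitary matrix of that size resolves it.

\begin{thm}\label{thm:slepian}(Approximation of the Slepian basis)
For every $\Omega$, $\W$, and $\eps$, each of the following holds for some unitary matrix $\mQ$ that is a product of at most $C\big(N\log\beta\cdot L(\eps/\beta)+r_\eps^2\big)$ rotations.
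\begin{itemize}
\item[(i)] There is a nonnegative diagonal matrix $\widetilde\mLambda$ with $\|\mQ^*\mB\mQ-\widetilde\mLambda\|\le\eps$ and $\|\widetilde\mLambda-\mLambda\|\le\eps$. The matrices $\mQ$ and $\widetilde\mLambda$ are obtained from a splitting by $O(r_\eps)$ multiplications by $\mB$ and one Hermitian eigenvalue problem of order $O(r_\eps)$.
\item[(ii)] The $\ell$-th column of $\mQ$ is within $\eps$ of $\vs^{(\ell)}$ whenever $\eps\le\lambda^{(\ell)}\le1-\eps$. Moreover, the matrix $\mQ_K$ of its first $K$ columns satisfies
\[
\|\mQ_K\mQ_K^*-\mS_K\mS_K^*\|\le\eps
\]
for every $K$ with $\lambda^{(K-1)}\ge\eps$ and $\lambda^{(K)}\le1-\eps$.
\end{itemize}
\end{thm}

Part (ii) has no excess dimensions and needs no assumption on eigenvalue gaps. Inserting the values of $\alpha$ and $\beta$ gives the two main special cases.

\begin{cor}\label{cor:main}
For the DPSS vectors, with any $W\in(0,\frac12)$ and $\log(1/\eps)\le\sqrt N/\log^2N$, the conclusions of Theorem~\ref{thm:slepian} hold with
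\[
O\big(N\log\log(16/\eps)\big)
\]
rotations, where the constant is absolute. For dilates of a bounded Lipschitz domain in the plane and a fixed band, they hold with $O(N\log^4N\log^2(N/\eps))$ rotations, where the constant depends on the domain and the band.
\end{cor}

In the plane, multiplication by $\mB$ is done with the FFT once its entries are known. The setup in part (i) then takes $N^{3/2}$ operations up to logarithmic factors, and it yields all $N$ eigenvalues to within $\eps$.

\subsubsection{A lower bound}

The factor $N\log\beta$ in Theorem~\ref{thm:linear} cannot be improved.

\begin{thm}\label{thm:lower}(Lower bound)
Let $d=1$ and let $J\ge256$ be a power of two. There is a band with $\beta\le2J$ such that, for every $\Omega$ and every $\eps\le\frac1{10}$, any $\eps$-splitting with transition size $r$ requires at least
\[
\tfrac1{11}(N-r)\log_2\big\lfloor\sqrt J/8\big\rfloor
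\]
rotations.
\end{thm}

The proof uses Ailon's entropy bound~\cite{ailon}. The same bound shows that a unitary matrix containing $2\lfloor NW\rfloor+1$ DFT columns, as ROAST does, requires at least $\lfloor NW\rfloor\log_2N$ rotations. For fixed $W$, no implementation of that basis by rotations can therefore reach linear time.

\subsection{Applications}\label{sec:apps}

\subsubsection{Signal recovery with unknown bands}

Let $\Omega=\{0,\dots,N-1\}$ and $\vx=\int\ve_f\,d\mu(f)$, where the complex measure $\mu$ has total variation at most one and is carried by an unknown union $\W$ of $J$ intervals. Single points are allowed, so this includes sums of off-grid sinusoids with no separation between their frequencies. By Theorem~\ref{thm:universal} and Definition~\ref{def:split}(b), $\vx$ lies within $\eps\sqrt N$ of a combination of
\[
k=N|\W|+O\big(J\log^2N\log(N/\eps)\big)
\]
columns of $\mA$. Since $\mA$ is orthonormal and independent of $\W$, standard compressive sensing~\cite{crt} applies directly. With high probability, $\ell_1$ minimization recovers $\vx$ to within $O(\eps N)$ from $O(k\log N)$ Gaussian measurements. No redundant dictionary of modulated DPSS vectors~\cite{dw} is needed.

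\subsubsection{Regularized prolate systems}

Bandlimited extrapolation leads to systems with the matrix $\mB+\gamma\mId$ for small $\gamma>0$. The resolvent identity and Theorem~\ref{thm:slepian}(i) give
\[
\big\|(\mB+\gamma\mId)^{-1}-\mQ(\widetilde\mLambda+\gamma\mId)^{-1}\mQ^*\big\|\le\eps/\gamma^2 .
\]
For the DPSS vectors we may take $\eps$ to be any fixed power of $\gamma$ in the range of Corollary~\ref{cor:main}. After the setup, each right-hand side then costs $O(N\log\log(16/\gamma))$ operations.

\subsection{Comparison with ROAST and related work}\label{sec:compare}

$(i)$ In one dimension, Corollary~\ref{cor:main} combines the approximation of $\mS_K\mS_K^*$ given by the FST with the exact orthogonality of ROAST. It lowers the cost from $O(N\log N\log(1/\eps))$ to $O(N\log\log(1/\eps))$. The individual DPSS coefficients can be computed in $O(N\log N)$ operations at fixed precision, by applying divide-and-conquer methods~\cite{gu,tygert} to Slepian's commuting tridiagonal matrix. Our transform is cheaper because it does not distinguish between vectors whose eigenvalues lie within $\eps$ of $1$, or within $\eps$ of $0$. The recent reduction of the cost of the exact DFT to $O(N(\log N)^{1-10^{-13}})$ arithmetic operations~\cite{openai} does not change this comparison.

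$(ii)$ General multidimensional domains have no known commuting operator. Their Slepian vectors are computed by numerical diagonalization~\cite{simons}. The low-rank method of Matthysen and Huybrechs~\cite{mh} for the associated least squares problem takes $N^2$ operations in the plane, up to logarithmic factors. We know of no earlier orthogonal transform of nearly linear cost for general domains and bands.

$(iii)$ Several of our ingredients have precedents. Israel~\cite{israel} and Israel and Mayeli~\cite{im} used local trigonometric bases on Whitney decompositions to count eigenvalues. Kulikov and Dam Larsen~\cite{kdl} reduced general domains to dyadic cubes for the same purpose, and our factor $\log^2N$ has the same origin as theirs. Our windows are the Daubechies wavelet transform~\cite{daub} with time and frequency exchanged. As with brushlets~\cite{brush}, each basis vector has one peak in frequency and several in space, which is why the band needs no symmetry. The tree in Theorem~\ref{thm:linear} is a wavelet packet tree~\cite{cw} with ideal filters, realized in the classical all-pass form~\cite{vaid}. Edelman, McCorquodale, and Toledo~\cite{emt} approximated ideal subband splitting by the fast multipole method, without exact unitarity. The three-factor formula in Lemma~\ref{lem:allpass} adapts an idea of Haah, Hastings, Kothari, and Low~\cite{hhkl}. Multiscale circuits for band projections also appear in work on free fermions, numerically in~\cite{fw} and rigorously for particular bands in~\cite{haegeman}.

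$(iv)$ Our results leave some gaps. For the continuous concentration operator and polynomially small $\eps$, the number of transition eigenvalues is now known to be at most of the order corresponding to $\alpha\log N\log(1/\eps)$~\cite{azimifard}, and this is sharp for cubes~\cite{kdl}. The bound $r_\eps$ is one logarithm larger. Theorem~\ref{thm:slepian} removes the excess, but for $d\ge3$ its cost is about $N^{2-2/d}$. In part (ii) of that theorem, the setup uses the eigenvectors of $\mB$. We do not know whether the factor $L(\eps/\beta)$ is necessary. Finally, the constants are not optimized and we report no simulations; Theorem~\ref{thm:linear} need not be faster than Theorem~\ref{thm:universal} at practical sizes.

\section{Proof of main results}\label{sec:proofs}

\subsection{Supporting results}

Let $\vphi_{m,k}[x]=m^{-1/2}e^{2\pi\ii kx/m}$, $x\in\Z_m$, be the Fourier vectors of length $m$. The radix-two FFT writes the unitary DFT of an array with $M$ entries, whose sides are powers of two, as a product of $\frac12M\log_2M$ rotations. We will repeatedly use that errors add when the factors of a product of unitary matrices are replaced by other unitary matrices, and that the error of a direct sum is the largest error of its blocks. We also note that
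\begin{equation}\label{eq:L}
L(2^{-j}\delta)\le L(\delta)+\log(1+j)\qquad(j\ge0).
\end{equation}

The first lemma converts an interval into periodic signals without disturbing their frequencies. It is proved in Appendix~\ref{app:windows}.

\begin{lem}\label{lem:windows}(Orthogonal windows)
Let $n$ be a power of two and let $p\ge1$ be an integer. There is a unitary matrix $\mD_n$ on $\C^n$, a product of $n-1$ rotations, whose input coordinates are grouped into $1+\log_2n$ channels of lengths $n/2,n/4,\dots,1,1$ with the following property. If $\va$ is the image of the vector $\vphi_{m,k}$ placed in a channel of length $m$, then
\[
|\widehat\va(f)|\le2n^{3/2}2^{-p}\qquad\text{whenever }\dist(f,k/m)>18p/m .
\]
\end{lem}

For a unitary matrix $\mZ$ and a function $u$ on $\T$, let $u[\mZ]$ act as $u(f)$ on the eigenspace of $\mZ$ with eigenvalue $e^{2\pi\ii f}$. Let $\mZ_m$ be the cyclic shift $(\mZ_m\vx)[x]=\vx[x+1]$. Then $u[\mZ_m]$ is the circular filter that multiplies $\vphi_{m,k}$ by $u(k/m)$. The next lemma, proved in Appendix~\ref{app:allpass}, implements smooth all-pass filters by rotations.

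\begin{lem}\label{lem:allpass}(Smooth all-pass filters)
Suppose that $|u|=1$ on $\T$ and that $u$ is uniformly within $\delta\le1$ of a trigonometric polynomial of degree $q\ge1$. For every power of two $m$, some product of $O(m\log(2q))$ rotations is within $28\delta$ of $u[\mZ_m]$.
\end{lem}

For even $m$, define the \emph{ideal half-band split} $\mH_m:\C^m\to\C^{m/2}\oplus\C^{m/2}$ by
\[
\mH_m\vphi_{m,k}=
\begin{cases}
(\vphi_{m/2,k},\,\mathbf 0),&0\le k<m/2,\\
(\mathbf 0,\,\vphi_{m/2,k}),&m/2\le k<m.
\end{cases}
\]
This unitary map has no aliasing and no transition band, so it can be iterated along a boundary in any position. Although its filters are discontinuous, it can be approximated in linear time. The proof, in Appendix~\ref{app:split}, applies Lemma~\ref{lem:allpass} on a sequence of shrinking grids.

\begin{lem}\label{lem:split}(Ideal half-band split)
For every power of two $m\ge2$ and every $\delta\in(0,1]$, some product of $O(mL(\delta))$ rotations is within $\delta$ of $\mH_m$.
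\end{lem}

The last lemma is a standard perturbation bound.

\begin{lem}\label{lem:polar}
Let $\mV$ have orthonormal columns and let $\mP$ be an orthogonal projector with $\|(\mId-\mP)\mV\|\le\theta<1$. Then $\mV'=\mP\mV(\mV^*\mP\mV)^{-1/2}$ has orthonormal columns in the range of $\mP$, and $\|\mV-\mV'\|\le\sqrt2\,\theta$.
\end{lem}
\begin{proof}
We have $(1-\theta^2)\mId\preceq\mV^*\mP\mV\preceq\mId$, so $\mV'$ is well defined and $\mV'^*\mV'=\mId$. Also
\[
(\mV-\mV')^*(\mV-\mV')=2\mId-2(\mV^*\mP\mV)^{1/2}\preceq2\theta^2\mId.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}\label{sec:proof1}

\emph{Construction.} A dyadic cube is a set $nz+\{0,\dots,n-1\}^d$ with $z\in\Z^d$ and $n$ a power of two. The maximal dyadic cubes contained in $\Omega$ partition it. On each such cube of side $n$ we use $\mD_n\otimes\dots\otimes\mD_n$, with $p$ as in~\eqref{eq:params}. The direct sum $\mD$ of these matrices is unitary and is a product of at most $dN$ rotations.

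The input coordinates of $\mD$ are grouped into \emph{tiles}, one for each cube and each choice of a channel along every axis. A tile is an array of shape $m_1\times\dots\times m_d$. Its size and its resolution are
\[
M=m_1\cdots m_d,\qquad\eta=\frac{18p}{\min_im_i}.
\]
The image under $\mD$ of the Fourier vector $\vphi_{m_1,k_1}\otimes\dots\otimes\vphi_{m_d,k_d}$ of a tile will be called an \emph{atom} with frequency $\nu=(k_1/m_1,\dots,k_d/m_d)$. Let $\mA$ be the matrix of all $N$ atoms. It is the product of $\mD$ and an inverse DFT on each tile, so it is unitary and has the stated cost.

\emph{Leakage.} Suppose that $\va$ is an atom on a cube of side $n$ and that $\dist(f,\nu)>\eta$. Up to a unimodular constant, $\widehat\va(f)$ is a product of $d$ one-dimensional transforms. Lemma~\ref{lem:windows} applies to at least one factor, and the others are at most $\sqrt n$. Since $n^d\le N$,
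\begin{equation}\label{eq:leak}
|\widehat\va(f)|\le2n^{(d+2)/2}2^{-p}\le2N^{3/2}2^{-p}\le\frac{\eps}{2\sqrt N}.
\end{equation}
Call an atom \emph{inside} if $\dist(\nu,\W^c)>\eta$ and \emph{outside} if $\dist(\nu,\W)>\eta$. Let $\mA_{\mathrm{in}}$ be any matrix of distinct inside atoms and $\mA_{\mathrm{out}}$ any matrix of distinct outside atoms. By~\eqref{eq:leak},
\begin{equation}\label{eq:pointwise}
\|\mA_{\mathrm{in}}^*\ve_f\|\le\frac\eps2\quad(f\notin\W),
\qquad
\|\mA_{\mathrm{out}}^*\ve_f\|\le\frac\eps2\quad(f\in\W).
\end{equation}
Integrating the squares over $\W^c$ and $\W$, respectively, gives the Frobenius norm bounds
\begin{equation}\label{eq:frob}
\|(\mId-\mB)^{1/2}\mA_{\mathrm{in}}\|_F\le\frac\eps2,
\qquad
\|\mB^{1/2}\mA_{\mathrm{out}}\|_F\le\frac\eps2 .
\end{equation}
The number of columns of $\mA_{\mathrm{in}}$ is therefore at most $\trace(\mA_{\mathrm{in}}^*\mB\mA_{\mathrm{in}})+\eps^2/4\le N|\W|+1$. Taking all inside and all outside atoms proves properties (a)--(c) of Definition~\ref{def:split}.

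\emph{Transition size.} Each remaining atom has $\nu\in\partial_\eta\W$. The box $\nu+\prod_i[0,1/m_i)$ then has measure $1/M$ and lies in $\partial_{2\eta}\W$. These boxes are disjoint within a tile, so a tile contains at most $M|\partial_{2\eta}\W|$ such atoms. It remains to show that
\begin{equation}\label{eq:count}
\sum_{\text{tiles}}M\,|\partial_{2\eta}\W|\le r_\eps .
\end{equation}
Each term is at most $2\beta\eta M\le36\beta p\sum_iM/m_i$. For fixed $i$, the sum of $M/m_i$ over the tiles of a cube of side $n$ is $n^{d-1}(1+\log_2n)$.

The parent of a maximal cube of side $n$ contains a point outside $\Omega$. All maximal cubes of side $n$ thus lie within distance $2n$ of $\Z^d\setminus\Omega$, and there are at most $2\alpha n/n^d$ of them. Summing over $n=2^h\le N$ bounds the left side of~\eqref{eq:count} by
\[
72\,d\alpha\beta p\sum_{0\le h\le\log_2N}(1+h)\le36\,d\alpha\beta p\,(2+\log_2N)^2=r_\eps .
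\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:linear}}

We keep $\mD$ and replace the DFT of each tile by a tree of half-band splits.

\emph{The tree.} Fix a tile. Each node of its tree is a half-open dyadic cube $I\subset[0,1)^d$ of side $2^{-j}$, and it holds an array of shape $2^{-j}m_1\times\dots\times2^{-j}m_d$. This array has $M|I|$ entries. The root is $[0,1)^d$ and holds the tile. A node is treated by the first of these rules that applies.
\begin{enumerate}
\item If $\dist(I,\W^c)>\eta$, it is an inside leaf.
\item If $\dist(I,\W)>\eta$, it is an outside leaf.
\item If $2^{-j}\le\eta$, it is a transition leaf.
\item Otherwise, we apply the ideal half-band split along each axis and pass the $2^d$ resulting arrays to the children of $I$.
\end{enumerate}
In the last case $2^{-j}m_i>18p$ for all $i$, so the split is defined.

Let $\mG_0$ be the unitary map from the tiles to the arrays at the leaves. By induction on $j$, it sends the Fourier vectors of a tile whose frequencies lie in a leaf $I$ to the Fourier vectors of the array at $I$. Hence the columns of $\mD\mG_0^*$ that belong to $I$ are an orthonormal basis for the span of the atoms of that tile with $\nu\in I$. These atoms are inside for an inside leaf and outside for an outside leaf. The bounds~\eqref{eq:pointwise} and~\eqref{eq:frob} are unchanged by a unitary change of basis, so they hold for the inside and outside columns of $\mD\mG_0^*$. Property (c) holds as well.

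A transition leaf lies in $\partial_{2\eta}\W$. By~\eqref{eq:count}, the transition leaves contain at most $r_\eps$ coordinates in total.

\emph{Accuracy.} Replace every split at level $j$ by the product of rotations from Lemma~\ref{lem:split}, with tolerance $\delta_j=2^{-j-2}\eps/d$. Call the resulting unitary matrix $\mG$. The splits at one level along one axis act on disjoint coordinates, so
\[
\|\mG-\mG_0\|\le\sum_{j\ge0}d\,\delta_j=\frac\eps2 .
\]
Together with~\eqref{eq:pointwise} and~\eqref{eq:frob}, this shows that $\mU=\mD\mG^*$ satisfies (a) and (b).

\emph{Cost.} A node that is split at level $j$ is within $\eta<2^{-j}$ of both $\W$ and $\W^c$, and so it lies in $\partial_{2^{1-j}}\W$. The nodes of one tile that are split at this level therefore hold at most $M\min(1,2^{1-j}\beta)$ entries. The tile sizes sum to $N$, so the number of rotations is at most
\[
dN+CN\sum_{j\ge0}\min(1,2^{1-j}\beta)\,L(\delta_j).
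\]
Put $j_0=\lceil\log_2(2\beta)\rceil$. Each term with $j\le j_0$ is at most $L(\delta_{j_0})$. By~\eqref{eq:L}, the term with $j=j_0+h$ is at most $2^{-h}(L(\delta_{j_0})+\log(1+h))$. The sum is thus $O(j_0L(\delta_{j_0}))=O(\log\beta\cdot L(\eps/\beta))$. \qed

\subsection{Proof of Theorem~\ref{thm:slepian}}

In both parts we take a $\delta$-splitting $\mU$ from Theorem~\ref{thm:linear} with $\delta=\eps^{3/2}/8$, and set
\[
\mQ=[\Ui\ \ \Ut\mG\ \ \Uo]
\]
for a unitary matrix $\mG$ of order $r\le r_\delta\le Cr_\eps$. By Givens elimination, $\mG$ is a product of at most $r^2$ rotations. Since $L(\delta/\beta)\le CL(\eps/\beta)$, the matrix $\mQ$ has the stated cost.

\emph{Part (i).} Let $\bs M=\Ut^*\mB\Ut$. Property (a) gives $\|(\mId-\mB)\Ui\|\le\delta$ and $\|\mB\Uo\|\le\delta$. Hence the three block columns of $\mU^*\mB\mU-\diag(\mId,\bs M,\mathbf0)$ have norms at most $\delta$, $\sqrt2\,\delta$, and $\delta$. This matrix therefore has norm at most $2\delta\le\eps$. Choose $\mG$ to diagonalize $\bs M$ with decreasing eigenvalues, and put $\widetilde\mLambda=\diag(\mId,\mG^*\bs M\mG,\mathbf0)$. The first bound follows, and the second is Weyl's inequality.

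\emph{Part (ii).} Let $\mP_+$ and $\mP_-$ be the spectral projectors of $\mB$ for the eigenvalues above $1-\eps$ and below $\eps$, respectively. Then $\mId-\mB\succeq\eps(\mId-\mP_+)$ and $\mB\succeq\eps(\mId-\mP_-)$. With $\theta=\delta/\sqrt\eps=\eps/8$, property (a) gives
\[
\|(\mId-\mP_+)\Ui\|\le\theta,\qquad\|(\mId-\mP_-)\Uo\|\le\theta .
\]
Lemma~\ref{lem:polar} provides orthonormal matrices $\Ui'$ and $\Uo'$, with columns in the ranges of $\mP_+$ and $\mP_-$, that are within $\sqrt2\,\theta$ of $\Ui$ and $\Uo$. Complete them to orthonormal bases of these ranges by matrices $\mY_+$ and $\mY_-$. Let $\mY_0$ contain, in order, the Slepian vectors with eigenvalues in $[\eps,1-\eps]$, and put
\[
\mY=[\mY_+\ \ \mY_0\ \ \mY_-],\qquad\mS'=[\Ui'\ \ \mY\ \ \Uo'] .
\]
The matrix $\mS'$ is unitary, so $\mY$ has $r$ columns. The columns of $\mS'$ and $\mS$ agree at the indices belonging to $\mY_0$. Also $\mS'_K\mS_K'^*=\mS_K\mS_K^*$ for every $K$ in the stated range.

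Since $\mY$ is orthogonal to $\Ui'$ and $\Uo'$,
\[
\|(\mId-\Ut\Ut^*)\mY\|=\big\|[\Ui-\Ui'\ \ \ \Uo-\Uo']^*\mY\big\|\le2\theta .
\]
Lemma~\ref{lem:polar} now gives a unitary $\mG$ with $\|\Ut\mG-\mY\|\le2\sqrt2\,\theta$. Thus $\|\mQ-\mS'\|\le\sqrt{12}\,\theta\le\eps/2$. Both assertions follow, the second because $\|\mQ_K\mQ_K^*-\mS'_K\mS_K'^*\|\le2\|\mQ-\mS'\|$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Following Ailon~\cite{ailon}, define the entropy of a unitary matrix as
\[
\Phi(\mU)=-\sum_{a,b}|\mU[a,b]|^2\log_2|\mU[a,b]|^2 .
\]
Multiplying on the left by a rotation changes at most two rows. If their entries in column $b$ have total energy $w_b$, then their contribution to $\Phi$ lies between $-w_b\log_2w_b$ and $-w_b\log_2w_b+w_b$, both before and after. As $\sum_bw_b\le2$, one rotation changes $\Phi$ by at most $2$. Hence $\mU$ requires at least $\Phi(\mU)/2$ rotations.

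The Rudin--Shapiro signs $\varsigma_0,\dots,\varsigma_{J-1}\in\{\pm1\}$ satisfy $|\sum_j\varsigma_je^{2\pi\ii jt}|\le\sqrt{2J}$ for all real $t$~\cite{rudin}. Let $\W$ be the union of the intervals $[j/J,(j+1)/J)$ with $\varsigma_j=1$. Then $\beta\le2J$, and
\[
\big|(2\mB-\mId)[a,b]\big|=\Big|\sum_j\varsigma_je^{2\pi\ii j(a-b)/J}\Big|\cdot\Big|\int_0^{1/J}e^{2\pi\ii f(a-b)}\,df\Big|\le\sqrt{2/J}.
\]
Put $t=\lfloor\sqrt J/8\rfloor$. Every principal submatrix of $2\mB-\mId$ of order at most $t$ has norm less than $\frac14$. A vector $\bs v$ with at most $t$ nonzero entries therefore satisfies $\bs v^*\mB\bs v\le\frac58\|\bs v\|^2$, and the same holds with $\mId-\mB$ in place of $\mB$.

Let $\bs u$ be a column of $\Ui$ and let $\bs v$ retain its $t$ largest entries. Then
\[
\|\bs v\|^2=\bs v^*\mB\bs u+\bs v^*(\mId-\mB)\bs u\le\Big(\sqrt{5/8}+\eps\Big)\|\bs v\| ,
\]
so $\|\bs v\|\le0.9$. The other entries of $\bs u$ have total energy at least $0.19$, and each has energy at most $1/t$. This column contributes at least $0.19\log_2t$ to $\Phi(\mU)$. The same argument applies to the columns of $\Uo$. Thus $\Phi(\mU)/2\ge0.095\,(N-r)\log_2t$. \qed

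\appendix

\section{Proof of Lemma~\ref{lem:windows}}\label{app:windows}

Let $P(y)$ be the probability of at least $p$ successes in $2p-1$ independent trials with success probability $y$. Then $P(y)+P(1-y)=1$, and a union bound gives $P(y)\le\binom{2p-1}py^p\le(4y)^p$. By the Fej\'er--Riesz theorem there is a trigonometric polynomial $c$, with frequencies in $\{0,\dots,2p-1\}$, such that $|c(t)|^2=P(\cos^2\pi t)$. This is the Daubechies filter~\cite{daub}. Put $s(t)=e^{2\pi\ii(2p-1)t}\,\overline{c(t+\frac12)}$, whose frequencies lie in the same set. The matrix
\[
\begin{bmatrix}c(t)&s(t)\\ c(t+\frac12)&s(t+\frac12)\end{bmatrix}
\]
is unitary for every $t$, and
\begin{equation}\label{eq:small}
|s(t)|\le|2\sin\pi t|^p\le2^{-p}\qquad\text{when }\dist(t,\Z)\le\tfrac1{16}.
\end{equation}

Given two $m$-periodic signals $g_0$ and $g_1$, form the $2m$-periodic signal
\[
g[x]=c\Big(\frac x{2m}\Big)g_0[x]+s\Big(\frac x{2m}\Big)g_1[x].
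\]
This map is unitary and consists of $m$ rotations, one for each pair $(x,x+m)$. To define $\mD_n$, start with one channel of length $1$ as $g_0$. For $m=1,2,\dots,n/2$, merge the current signal with a new channel $g_1$ of length $m$. This uses $n-1$ rotations.

The assertion of the lemma is vacuous unless $m>36p$, so assume this. Then
\[
\va[x]=w(x)\,\vphi_{m,k}[x]\quad(0\le x<n),
\qquad
w(x)=s\Big(\frac x{2m}\Big)c\Big(\frac x{4m}\Big)\cdots c\Big(\frac xn\Big).
\]
We have $|w|\le1$ and $w(x)=\sum_lb_le^{2\pi\ii lx/n}$, where the integers $l$ satisfy $0\le l/n\le2p/m<1$. By Parseval's identity, $\sum_l|b_l|\le\sqrt n$. By~\eqref{eq:small}, $|w|\le2^{-p}$ on $[0,m/8]\cup[n,n+m/8]$.

Let $z(x)=w(x)e^{2\pi\ii(k/m-f)x}$, so that $\widehat\va(f)=m^{-1/2}\sum_{x=0}^{n-1}z(x)$. By hypothesis, every frequency $\omega$ of $z$ satisfies $\dist(\omega,\Z)>16p/m$. Put $h=\lfloor m/(8p)\rfloor\ge m/(16p)$, and let $Y$ be the sum of $p$ independent uniform random variables on $\{0,\dots,h-1\}$. For those frequencies,
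\[
\big|\mathbb E\,e^{2\pi\ii\omega Y}\big|=\left|\frac{\sin\pi h\omega}{h\sin\pi\omega}\right|^p\le\big(2h\dist(\omega,\Z)\big)^{-p}\le2^{-p}.
\]
Consequently $|\mathbb E\sum_{x=0}^{n-1}z(x+Y)|\le n^{3/2}2^{-p}$. On the other hand, $0\le Y\le m/8$. The sums $\sum_{x=0}^{n-1}z(x+Y)$ and $\sum_{x=0}^{n-1}z(x)$ thus differ in at most $m/4$ terms, each of modulus at most $2^{-p}$. Combining the two estimates gives $|\widehat\va(f)|\le2n^{3/2}2^{-p}$. \qed

\section{Proof of Lemma~\ref{lem:allpass}}\label{app:allpass}

On a cycle whose length $m'$ is a power of two, $u[\mZ_{m'}]$ is exactly a product of $m'\log_2m'+m'$ rotations: two DFTs and a diagonal matrix. Let $b$ be the least power of two greater than $6q$. If $m\le2b$, we are done. Otherwise $m/2$ is a multiple of $2b$, and we reduce to short cycles.

Fold $\Z_m$ into a ladder with rungs $0,\dots,m/2-1$, where rung $x$ holds the points $x$ and $m-1-x$. The shift $\mZ_m$ moves entries one way along one rail and the opposite way along the other, and it changes rails at the two ends. A \emph{cut} is a half-integer position between two rungs. For a set $\calC$ of cuts, let $\mZ_\calC$ be the permutation that acts in the same way but also changes rails at each cut instead of crossing it. It is a direct sum of cyclic shifts, one for each segment of the ladder.

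Let $\calC_1$ and $\calC_2$ consist of the cuts $jb-\frac12$ with $j$ odd and $j$ even, respectively, and let $\calC_3=\calC_1\cup\calC_2$. Put $\mU=u[\mZ_m]$ and $\mU_i=u[\mZ_{\calC_i}]$. Our approximation is
\[
\widetilde\mU=\mU_1\mU_3^*\mU_2 .
\]
All cycles in these three factors have length $2b$ or $4b$, so $\widetilde\mU$ is a product of $O(m\log(2q))$ rotations.

Let $v$ be the approximating polynomial, and define $\mV$ and $\mV_i$ in the same way with $v$ in place of $u$. Each is within $\delta$ of its unitary counterpart. A product of three of them, or of their adjoints, is therefore within $(1+\delta)^3-1\le7\delta$ of the corresponding unitary product. Moreover, each $v[\mZ_\calC]$ enlarges supports by at most $q$ rungs. The matrices $v[\mZ_\calC]$ and $v[\mZ_{\calC'}]$ agree on vectors supported at distance more than $q$ from every cut in which $\calC$ and $\calC'$ differ. The same statements hold for their adjoints.

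Let $\mP$ be the coordinate projector onto the rungs at distance more than $3q$ from $\calC_1$. Since $b>6q$, all other rungs are at distance more than $3q$ from $\calC_2$. Following supports through the three factors gives the exact identities
\[
\mV_1\mV_3^*\mV_2\,\mP=\mV\mV_2^*\mV_2\,\mP,
\qquad
\mV_1\mV_3^*\mV_2\,(\mId-\mP)=\mV_1\mV_1^*\mV\,(\mId-\mP).
\]
Now $\mU\mU_2^*\mU_2=\mU_1\mU_1^*\mU=\mU$. Hence both $\|(\widetilde\mU-\mU)\mP\|$ and $\|(\widetilde\mU-\mU)(\mId-\mP)\|$ are at most $14\delta$. \qed

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

\emph{Reduction to one filter.} Let $\vx_{\mathrm e}[y]=\vx[2y]$ and $\vx_{\mathrm o}[y]=\vx[2y+1]$. For a unimodular function $u$ on $\T$, define the unitary map
\[
\mH_m[u]\,\vx=\frac1{\sqrt2}\Big(\vx_{\mathrm e}+u[\mZ_{m/2}]\vx_{\mathrm o},\ \ \vx_{\mathrm e}-u[\mZ_{m/2}]\vx_{\mathrm o}\Big).
\]
It consists of one filter and $m/2$ rotations. Direct substitution gives
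\begin{equation}\label{eq:action}
\mH_m[u]\,\vphi_{m,k}=\Big(\frac{1+\omega}2\,\vphi_{m/2,k},\ \frac{1-\omega}2\,\vphi_{m/2,k}\Big),
\qquad\omega=u(2k/m)\,e^{2\pi\ii k/m}.
\end{equation}
Let $\sigma$ be the $1$-periodic function equal to $e^{-\pi\ii f}$ on $[0,1)$. For $u=\sigma$ we get $\omega=1$ when $0\le k<m/2$ and $\omega=-1$ when $m/2\le k<m$. Thus $\mH_m=\mH_m[\sigma]$, and it suffices to approximate the filters $\sigma[\mZ_m]$. The function $\sigma$ has a single jump, at $0$.

\emph{Three smooth filters.} We use the Gevrey class of functions with $\sup|g^{(k)}|\le A^{k+1}(k!)^2$ for some $A$ and all $k$. This class contains cutoff functions and is closed under products and exponentiation. Its periodic members have Fourier coefficients bounded by $A'e^{-a\sqrt{|l|}}$ for some $A',a>0$~\cite[Chapter~1]{rodino}. A fixed periodic member is therefore within $\delta$ of a trigonometric polynomial of degree $O(\log^2(2/\delta))$. If it is unimodular, Lemma~\ref{lem:allpass} approximates its filter to within $\delta$ by $O(mL(\delta))$ rotations.

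Fix a real Gevrey function $\psi$ with $\psi(f)=1$ for $|f|\le\frac1{16}$ and $\psi(f)=0$ for $|f|\ge\frac18$. With $\sgn0=1$, define periodic functions by setting, for $f\in[-\frac12,\frac12)$,
\[
\rho(f)=\exp\Big(\frac{\pi\ii}2\sgn(f)\,\psi(f)\Big),
\qquad
\tau(f)=\exp\Big(\frac{\pi\ii}2\sgn(f)\,\psi(2f)\Big),
\]
\[
u_1=\sigma/\rho,\qquad u_2=\rho/\tau,\qquad u_3(f)=\exp\big(-\pi\ii f\,\psi(f/2)\big).
\]
The jumps cancel in both quotients: $u_1(f)=-\ii e^{-\pi\ii f}$ for $|f|\le\frac1{16}$, and $u_2(f)=1$ for $|f|\le\frac1{32}$. Hence $u_1$, $u_2$, and $u_3$ are unimodular Gevrey functions on $\T$. Since $\sigma[\mZ_m]=u_1[\mZ_m]\,\rho[\mZ_m]$, it remains to approximate $\rho[\mZ_m]$.

\emph{An exact recursion.} For $|k|\le m/16$ we have $u_3(2k/m)=e^{-2\pi\ii k/m}$. By~\eqref{eq:action}, $\mH_m[u_3]$ sends $\vphi_{m,k}$ to $(\vphi_{m/2,k},\mathbf0)$ for these $k$. The matrix $\rho[\mZ_{m/2}]\oplus\mId$ multiplies this vector by $\rho(2k/m)=\tau(k/m)$, and it is the identity on the orthogonal complement of all these vectors. Likewise, $\tau[\mZ_m]$ is the identity on the orthogonal complement of $\{\vphi_{m,k}:|k|\le m/16\}$. As $\mH_m[u_3]$ is unitary, it conjugates one matrix to the other. Using $\rho=u_2\tau$, we obtain
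\begin{equation}\label{eq:recursion}
\rho[\mZ_m]=u_2[\mZ_m]\;\mH_m[u_3]^*\,\big(\rho[\mZ_{m/2}]\oplus\mId\big)\,\mH_m[u_3].
\end{equation}

Let $T(m,\delta)$ be the number of rotations needed to approximate $\rho[\mZ_m]$ to within $\delta$, so that $T(1,\delta)\le1$. In~\eqref{eq:recursion}, allow an error of $\delta/6$ for each of the three smooth filters and $\delta/2$ for the recursive factor. This gives $T(m,\delta)\le T(m/2,\delta/2)+CmL(\delta)$. By~\eqref{eq:L},
\[
T(m,\delta)\le1+Cm\sum_{j\ge0}2^{-j}L(2^{-j}\delta)=O(mL(\delta)).
\]
Approximating each of $u_1[\mZ_{m/2}]$ and $\rho[\mZ_{m/2}]$ to within $\delta/2$ in $\mH_m[\sigma]$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{slepian}
D.~Slepian, ``Prolate spheroidal wave functions, Fourier analysis, and uncertainty. V: The discrete case,'' \emph{Bell Syst. Tech. J.}, vol.~57, pp.~1371--1430, 1978.

\bibitem{thomson}
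D.~J. Thomson, ``Spectrum estimation and harmonic analysis,'' \emph{Proc. IEEE}, vol.~70, pp.~1055--1096, 1982.

\bibitem{zemen}
T.~Zemen and C.~F. Mecklenbr\"auker, ``Time-variant channel estimation using discrete prolate spheroidal sequences,'' \emph{IEEE Trans. Signal Process.}, vol.~53, pp.~3597--3607, 2005.

\bibitem{dw}
M.~A. Davenport and M.~B. Wakin, ``Compressive sensing of analog signals using discrete prolate spheroidal sequences,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~33, pp.~438--472, 2012.

\bibitem{simons}
F.~J. Simons and D.~V. Wang, ``Spatiospectral concentration in the Cartesian plane,'' arXiv:1007.5226.

\bibitem{anden}
J.~And\'en and J.~L. Romero, ``Multitaper estimation on arbitrary domains,'' arXiv:1812.03225.

\bibitem{mh}
R.~Matthysen and D.~Huybrechs, ``Function approximation on arbitrary domains using Fourier extension frames,'' arXiv:1706.04848.

\bibitem{fst}
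S.~Karnik, Z.~Zhu, M.~B. Wakin, J.~Romberg, and M.~A. Davenport, ``The fast Slepian transform,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~46, pp.~624--652, 2019.

\bibitem{roast}
Z.~Zhu, S.~Karnik, M.~B. Wakin, M.~A. Davenport, and J.~Romberg, ``ROAST: Rapid orthogonal approximate Slepian transform,'' arXiv:1712.04613.

\bibitem{krd}
S.~Karnik, J.~Romberg, and M.~A. Davenport, ``Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~55, pp.~97--128, 2021.

\bibitem{ailon}
N.~Ailon, ``A lower bound for Fourier transform computation in a linear model over $2\times2$ unitary gates using matrix entropy,'' \emph{Chicago J. Theoret. Comput. Sci.}, 2013.

\bibitem{crt}
E.~J. Cand\`es, J.~Romberg, and T.~Tao, ``Stable signal recovery from incomplete and inaccurate measurements,'' \emph{Comm. Pure Appl. Math.}, vol.~59, pp.~1207--1223, 2006.

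\bibitem{gu}
M.~Gu and S.~C. Eisenstat, ``A divide-and-conquer algorithm for the symmetric tridiagonal eigenproblem,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~16, pp.~172--191, 1995.

\bibitem{tygert}
M.~Tygert, ``Recurrence relations and fast algorithms,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~28, pp.~121--128, 2010.

\bibitem{openai}
OpenAI, ``An explicit power saving for the exact discrete Fourier transform,'' preprint, github.com/openai/math, 2026.

\bibitem{israel}
A.~Israel, ``The eigenvalue distribution of time-frequency localization operators,'' arXiv:1502.04404.

\bibitem{im}
A.~Israel and A.~Mayeli, ``On the eigenvalue distribution of spatio-spectral limiting operators in higher dimensions,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~70, 2024.

\bibitem{kdl}
A.~Kulikov and M.~Dam Larsen, ``Sharp estimates for eigenvalues of localization operators with applications to area laws,'' arXiv:2603.23832.

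\bibitem{daub}
I.~Daubechies, ``Orthonormal bases of compactly supported wavelets,'' \emph{Comm. Pure Appl. Math.}, vol.~41, pp.~909--996, 1988.

\bibitem{brush}
F.~G. Meyer and R.~R. Coifman, ``Brushlets: A tool for directional image analysis and image compression,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~4, pp.~147--187, 1997.

\bibitem{cw}
R.~R. Coifman and M.~V. Wickerhauser, ``Entropy-based algorithms for best basis selection,'' \emph{IEEE Trans. Inform. Theory}, vol.~38, pp.~713--718, 1992.

\bibitem{vaid}
P.~P. Vaidyanathan, \emph{Multirate Systems and Filter Banks}. Prentice Hall, 1993.

\bibitem{emt}
A.~Edelman, P.~McCorquodale, and S.~Toledo, ``The future fast Fourier transform?'' \emph{SIAM J. Sci. Comput.}, vol.~20, pp.~1094--1114, 1999.

\bibitem{hhkl}
J.~Haah, M.~B. Hastings, R.~Kothari, and G.~H. Low, ``Quantum algorithm for simulating real time evolution of lattice Hamiltonians,'' in \emph{Proc. IEEE Symp. Found. Comput. Sci. (FOCS)}, 2018.

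\bibitem{fw}
M.~T. Fishman and S.~R. White, ``Compression of correlation matrices and an efficient method for forming matrix product states of fermionic Gaussian states,'' \emph{Phys. Rev. B}, vol.~92, 075132, 2015.

\bibitem{haegeman}
J.~Haegeman, B.~Swingle, M.~Walter, J.~Cotler, G.~Evenbly, and V.~B. Scholz, ``Rigorous free-fermion entanglement renormalization from wavelet theory,'' \emph{Phys. Rev. X}, vol.~8, 011003, 2018.

\bibitem{azimifard}
A.~Azimifard, ``Plunge bounds for Fourier concentration operators: geometry, smoothing, and wave packets,'' arXiv:2610.09406.

\bibitem{rudin}
W.~Rudin, ``Some theorems on Fourier coefficients,'' \emph{Proc. Amer. Math. Soc.}, vol.~10, pp.~855--859, 1959.

\bibitem{rodino}
L.~Rodino, \emph{Linear Partial Differential Operators in Gevrey Spaces}. World Scientific, 1993.

\end{thebibliography}

\end{document}
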